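\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,parskip,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Cn}{\mathscr{C}_n}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title{Limit laws for the number of components of random polynomial lemniscates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Cn$ be the number of components of $\{|P_n|<1\}$, where $P_n$ is a monic polynomial with $n$ independent roots of law $\mu$. For $\mu$ uniform on the unit disk it was known that $\E\Cn\sim\gamma\sqrt n$ with $\gamma=\sqrt{(\zeta(2)-1)/\pi}$. We prove that $\E\Cn=\gamma\sqrt n-\log n+\frac12+o(1)$, with the exact order of the error, and that $\Cn/\sqrt n$ converges in distribution and with all moments to the $L^1$ norm of a Gaussian field. For $\mu$ uniform on the unit circle we find the limit law and the second term of the mean. For general $\mu$ we find the limit law of $\Cn/n$ under a moment condition whose exponent is sharp, and the fluctuations of $\Cn$ under regularity conditions.
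\end{abstract}

\maketitle

\section{Introduction}
To a monic polynomial
\begin{equation}\label{Q}
Q(z)=\prod_{i=1}^n(z-z_i),\qquad n\ge2,
\end{equation}
we attach its unit lemniscate $\Lambda(Q)=\{z\in\mathbb C:|Q(z)|<1\}$. This is a bounded open set, and each of its components holds at least one root. We ask how many components there are when the roots are independent random points with a common law. Earlier work gives the leading term of the mean for two particular laws. We determine lower order terms for these two laws, and the limiting distribution both for them and in general.

\subsection{Motivation and Previous Results}
Many questions on the shape of lemniscates go back to Erd\H{o}s, Herzog and Piranian \cite{EHP}. For models with Gaussian coefficients, components were counted by Lundberg and Ramachandran \cite{LR}, Lerario and Lundberg \cite{LL}, and Kabluchko and Wigman \cite{KW}. For independent roots, Krishnapur, Lundberg and Ramachandran \cite{KLR} related the inradius to the sign of the logarithmic potential. They also showed that for uniform roots on the circle the inradius has a random limit, governed by a Gaussian field.

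Ghosh \cite{G} proved that the expected number of components lies between two constant multiples of $\sqrt n$ for uniform roots in the unit disk $\D$, and is asymptotic to $n/2$ for uniform roots on the unit circle $\mathbb S^1$. Ghosh and Ramachandran \cite{GR} applied such random polynomials to an extremal problem from \cite{EHP}. The strongest result known to us is due to Ghosh, Ramachandran and Shekhar \cite{GRS}: for the disk, the mean divided by $\sqrt n$ tends to
\[
\gamma:=\sqrt{(\zeta(2)-1)/\pi}.
\]
They obtain an error smaller than any negative power of $\log n$ and ask whether a power of $n$ can be saved. They also expect an extension to other laws under suitable assumptions. We address both questions. We know of no earlier result on the limiting distribution or the variance in this model.

\subsection{Main Results}

\textbf{Setting and notations:} The points $X,X_1,X_2,\dots$ are independent with law $\mu$, and $\int\log^+|x|\,d\mu(x)<\infty$. Put
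\[
P_n(z)=\prod_{i=1}^n(z-X_i),\qquad \Lambda_n=\Lambda(P_n),\qquad U(z)=\int\log|z-x|\,d\mu(x)\in[-\infty,\infty),
\]
and let $\Cn$ be the number of components of $\Lambda_n$. Let $W$ be the centered Gaussian process on $L^2(\mu)$ with $\E[W(f)W(g)]=\operatorname{Cov}(f(X),g(X))$. Whenever $\log|z-\cdot|\in L^2(\mu)$, set
\[
G(z)=W(\log|z-\cdot|).
\]
Expanding in an orthonormal basis gives a jointly measurable version of $G$, which we use. We write $\Rightarrow$ for convergence in distribution and $x^\pm=\max(\pm x,0)$. The variables $g_k,g_k'$ are independent standard Gaussians. Constants $c,C>0$ do not depend on $n$ and may change between occurrences, and $n$ is assumed large.

\begin{thm}\label{disk}
Let $\mu$ be uniform on $\D$.

\textup{(a)} We have
\[
\E\Cn=\gamma\sqrt n-\log n+\frac12+\frac{\log^2n}{\pi\gamma\sqrt n}+O\Big(\frac{\log n}{\sqrt n}\Big).
\]
\textup{(b)} With convergence of all moments,
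\[
\frac{\Cn}{\sqrt n}\Rightarrow\frac1{2\pi}\int_0^{2\pi}\Big|\sum_{k\ge1}\frac{g_k\cos k\theta+g_k'\sin k\theta}{k\sqrt{2(k+1)}}\Big|\,d\theta .
\]
In particular, with $\varrho(\theta)=\frac1{\zeta(2)-1}\sum_{k\ge1}\frac{\cos k\theta}{k^2(k+1)}$,
\[
\frac{\Var\Cn}{n}\to\frac{\gamma^2}{2\pi}\int_0^{2\pi}\big(\sqrt{1-\varrho^2}+\varrho\arcsin\varrho-1\big)\,d\theta>0 .
\]
\textup{(c)} We have $\E\big|\Cn-1-\#\{j\le n:|P_n'(X_j)|\ge en\}\big|=O(n^{-1/2}\log n)$.
\end{thm}

\begin{thm}\label{circle}
Let $\mu$ be uniform on $\mathbb S^1$.

\textup{(a)} We have $\E\Cn=\frac n2-\sqrt{6/\pi^3}\,\sqrt n\log n+O(\sqrt n)$.

\textup{(b)} $\Cn/n$ converges in distribution to the fraction of $\theta\in[0,2\pi]$ for which $\sum_{k\ge1}k^{-1}(g_k\cos k\theta+g_k'\sin k\theta)>0$. This limit is not constant.
\end{thm}

The next theorem allows atoms, singular measures and unbounded supports.

\begin{thm}\label{general}
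\textup{(a)} For every $\mu$ as in the setting, almost surely
\[
\mu(U>0)\le\liminf\frac{\Cn}n\le\limsup\frac{\Cn}n\le\mu(U\ge0).
\]
\textup{(b)} Suppose $\int\log^2|z-x|\,d\mu(x)<\infty$ for $\mu$-almost every $z\in\{U=0\}$. Then
\[
\frac{\Cn}{n}\Rightarrow\mu(U>0)+\mu(U=0,\ G>0),\qquad \frac{\E\Cn}n\to\mu(U>0)+\tfrac12\mu(U=0).
\]
\textup{(c)} The exponent $2$ in \textup{(b)} cannot be lowered. There is a compactly supported $\mu$ such that $U=0$ on its support, $\int|\log|z-x||^p\,d\mu(x)$ is bounded on the support for each $0<p<2$, and $\limsup\E\Cn/n=1$.
\end{thm}

When $\mu(U=0)=0$, the limit of $\Cn/n$ is deterministic. The fluctuations then depend on the mass of $\mu$ near $\{U=0\}$.

\begin{thm}\label{layer}
Let $\mu$ have compact support and satisfy $\mu(B(z,r))\le Cr^\alpha$ for some $\alpha>0$ and all $z,r$. Suppose that $\mu(U=0)=0$ and that, for some $0<\beta<2$, the measures $t^{-\beta}\mu|_{\{0<\pm U\le t\}}$ converge weakly to finite measures $\nu_\pm$ as $t\downarrow0$. Let $Z_n=\#\{j\le n:U(X_j)>0\}$. Then, with convergence of all mixed moments,
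\[
\Big(\frac{Z_n-n\mu(U>0)}{\sqrt n},\ \frac{\Cn-Z_n}{n^{1-\beta/2}}\Big)\Rightarrow
\Big(W(\one_{\{U>0\}}),\ \int(G^+)^\beta d\nu_--\int(G^-)^\beta d\nu_+\Big).
\]
\end{thm}

\subsection{Remarks}
By Theorem \ref{disk}(a), the error in the limit theorem of \cite{GRS} is asymptotic to $-n^{-1/2}\log n$. By parts (b) of Theorems \ref{disk} and \ref{circle}, the count does not concentrate around its mean in either model.

Theorem \ref{layer} makes precise the table in \cite{G} for the uniform law on $r\D$. Here $u=|X|^2/r^2$ is uniform on $[0,1]$, and $U(X)=(u-u_0)/2$ with $u_0=1-2\log r$. We take $\beta=1$.
\begin{description}
\item[Case 1 $(1<r<\sqrt e)$] Both $\nu_\pm$ equal twice the uniform law on the circle $u=u_0$. The two limits in Theorem \ref{layer} add up to $W(f)$, where $f=(1+\log(u/u_0))\one_{\{u>u_0\}}$. This function has variance $1-u_0$, so
\[
(\Cn-2n\log r)/\sqrt n\Rightarrow\mathcal N(0,\,2\log r).
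\]
\item[Case 2 $(r=\sqrt e)$] Now $\nu_+=2\delta_0$, $\nu_-=0$ and $\Var G(0)=\frac14$. Hence $(n-\Cn)/\sqrt n\Rightarrow g_1^+$.
\end{description}
If instead $\mu$ has density proportional to $(1-|z|)^{\beta-1}$ on $\D$, then $U(z)\sim|z|-1$ near $\mathbb S^1$, and $\Cn$ has order $n^{1-\beta/2}$. So every growth exponent in $(0,1)$ occurs. We do not treat $\beta\ge2$, and we do not identify the $O(\sqrt n)$ term in Theorem \ref{circle}(a).

\subsection{Heuristics and ideas of proof}
The upper bounds for the disk in \cite{G,GRS} count critical points. We instead write $\Cn=\sum_j1/N_j$, where $N_j$ is the number of roots in the component of $X_j$. A large value of $|P_n'(X_j)|$ forces $N_j=1$; criteria of this kind appear in \cite{LR,G,GR}. We add a deterministic converse: a small value forces $N_j$ to be large. So $1/N_j$ is close to the indicator of $\{|P_n'(X_j)|>1\}$. Since $\log|P_n'(X_j)|\approx nU(X_j)+\sqrt n\,G(X_j)$, and all roots see the same field $G$, the limits are random.

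The lower order terms require the exact threshold. In the disk model, the pairing of roots and critical points \cite{H,KS} predicts a critical point near $X_j-1/(n\overline{X_j})$. For $|X_j|\approx1$, the corresponding critical value has modulus about $|P_n'(X_j)|/(en)$. We justify the threshold $en$ directly, by either enclosing the root in a small circle or joining it to the large component by a segment. We then use an Edgeworth expansion, as is done in \cite{GRS} for the area of $\D\setminus\Lambda_n$.

\section{Preliminary Lemmas}
We write $\Phi$ and $\varphi$ for the standard normal distribution function and density.

\begin{thm}[Berry--Esseen and Edgeworth]\label{BE}
Let $S_m$ be a sum of $m$ independent copies of a real variable $Y$ with variance $\sigma^2>0$ and finite fourth moment. Put $Y_0=Y-\E Y$ and $x=(y-m\E Y)/(\sigma\sqrt m)$. With an absolute constant $C$, for all real $y$,
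\begin{gather*}
|\PP(S_m>y)-1+\Phi(x)|\le\frac{C\,\E|Y_0|^3}{\sigma^3\sqrt m},\\
\Big|\PP(S_m>y)-1+\Phi(x)-\frac{\E Y_0^3}{6\sigma^3\sqrt m}(x^2-1)\varphi(x)\Big|\le\frac{C\,\E Y_0^4}{\sigma^4m}+Cm^6\Big(\vartheta+\frac1{2m}\Big)^m,
\end{gather*}
where $\vartheta=\sup\{|\E e^{itY}|:|t|\ge\sigma^2/(12\E|Y_0|^3)\}$.
\end{thm}
See \cite[Chapter V]{P} for the first bound. The second follows from the case $k=3$ of \cite[Chapter VI, Theorem 1]{P}. We also use the following consequence of Taylor's formula:
\begin{equation}\label{mgf}
\E e^{\lambda Y}\le\exp\Big(\lambda\E Y+\lambda^2\,\E\big[Y^2e^{Y^+/2}\big]\Big),\qquad0<\lambda\le\tfrac12 .
\end{equation}

For $Q$ as in \eqref{Q}, let $N_j$ be the number of roots, with multiplicity, in the component of $\Lambda(Q)$ containing $z_j$. Then $\Lambda(Q)$ has exactly $\sum_j1/N_j$ components. For a simple root $z_j$ put
\[
T_j=\log|Q'(z_j)|=\sum_{i\ne j}\log|z_j-z_i|,\qquad d_j=\min\Big(1,\min_{i\ne j}|z_j-z_i|\Big),\qquad\ell_j=\log\frac{4n}{d_j}.
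\]
Later we use the same symbols for $Q=P_n$.

\begin{Lemma}[Number of roots in a component]\label{size}
For every $j$ and every $M>0$,
\begin{equation}\label{trunc}
(M+\log4)N_j\ge-\sum_{i=1}^n\max(\log|z_j-z_i|,-M).
\end{equation}
If $z_j$ is simple, then $N_j=1$ whenever $T_j\ge\ell_j$, and in all cases
\begin{equation}\label{key}
\Big|\frac1{N_j}-\one_{\{T_j>0\}}\Big|\le\min\Big(1,\frac{\ell_j}{|T_j|}\Big).
\end{equation}
\end{Lemma}
\begin{proof}
Let $\Omega$ be the component of $z_j$ and $I=\{i:z_i\in\Omega\}$. The set $\{|Q|\le1\}$ has logarithmic capacity $1$, and the diameter of a continuum is at most four times its capacity \cite[Theorems 5.2.5 and 5.3.2]{R}. Thus $\operatorname{diam}\overline\Omega\le4$. Since $|Q|=1$ on $\partial\Omega$, we get $\prod_{i\notin I}|z-z_i|\ge4^{-N_j}$ there. This product has no zero in $\Omega$, so the minimum principle gives
\[
\sum_{i\notin I}\log|z_j-z_i|\ge-N_j\log4 .
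\]
Adding the terms with $i\in I$ proves \eqref{trunc}. For a simple root it also gives
\[
T_j\ge-N_j\log4+(N_j-1)\log d_j\ge-N_j\ell_j,
\]
which is \eqref{key} for $T_j\le0$. If $T_j\ge\ell_j$, then on the circle $|z-z_j|=d_j/n$ we have
\[
|Q(z)|\ge\frac{d_j}n\,e^{T_j}\Big(1-\frac1n\Big)^{n-1}\ge\frac4e>1 .
\]
This circle encloses no other root, so $N_j=1$. For $0<T_j<\ell_j$, \eqref{key} is trivial.
\end{proof}

\begin{Lemma}[Expansion at a root]\label{local}
Let $z_1$ be a simple root of $Q$, and put
\[
a=\sum_{i\ge2}\frac1{z_1-z_i},\qquad\omega(\rho)=\sum_{i\ge2}\min\Big(\frac\rho{|z_1-z_i|^2},\frac1{|z_1-z_i|}\Big).
\]
For $|h|=\rho>0$,
\begin{equation}\label{upper}
\log|Q(z_1+h)|\le T_1+\log\rho+\Re(ah)+2\rho\,\omega(\rho).
\end{equation}
If $\rho\,\omega(\rho)\le\frac14$ and $T_1+\log\rho\ge\rho|a|+\rho\,\omega(\rho)$, then $N_1=1$ and the component of $z_1$ lies in $B(z_1,\rho)$.
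\end{Lemma}
\begin{proof}
With $v_i=h/(z_1-z_i)$ we have
\[
\log|Q(z_1+h)|=T_1+\log\rho+\sum_{i\ge2}\log|1+v_i|,\qquad\rho\,\omega(\rho)=\sum_{i\ge2}\min(|v_i|^2,|v_i|).
\]
The inequalities $\log|1+v|\le\Re v+|v|^2/2$ and $\log|1+v|\le|v|$ give \eqref{upper}. If $\rho\,\omega(\rho)\le\frac14$, then every $|v_i|\le\frac12$. Hence $B(z_1,\rho)$ contains no other root, and $\log|1+v_i|\ge\Re v_i-|v_i|^2$. The second hypothesis now gives $|Q|\ge1$ on $\partial B(z_1,\rho)$.
\end{proof}

\begin{Lemma}[Sums with a quadratic tail]\label{tail}
Let $V_1,\dots,V_m$, $m\le n$, be independent copies of a complex variable $V$ with $\PP(|V|>t)\le t^{-2}$ for all $t>0$. Let $S=\sum_i(V_i-\E V)$. Then $\E|S|\le C\sqrt{n\log n}$, and $\PP(|S|>\epsilon n)\le C_\epsilon/n$ for each $\epsilon>0$.
\end{Lemma}
\begin{proof}
For $b\ge1$, the truncation $V'=V\one_{\{|V|\le b\}}$ satisfies
\[
\E|V-V'|\le2/b,\qquad\E|V'|^2\le1+2\log b,\qquad\E|V'|^4\le2b^2.
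\]
Taking $b=\sqrt n$ gives the first claim. Now take $b=n$. Outside an event of probability at most $1/n$, $S$ is within $2$ of the centered sum of the truncations. That sum has fourth moment at most $C(n^3+n^2\log^2n)$, and Markov's inequality gives the second claim.
\end{proof}

In Sections \ref{s3} and \ref{s4} we fix a partition $\{2,\dots,n\}=I_1\cup I_2$ with $|I_1|,|I_2|\ge n/3$. We write $a_l$ and $\omega_l$ for the parts of the sums $a$ and $\omega$ over $i\in I_l$.

\section{Proof of Theorem \ref{disk}}\label{s3}
For $|z|\le1$ we have $U(z)=(|z|^2-1)/2$ and $\E(z-X)^{-1}=\bar z$. Also $\PP(|z-X|<t)\le t^2$, so each moment of $\log|z-X|$ is bounded uniformly in $|z|\le1$. Put
\[
S_m(z)=\sum_{i=1}^m\log|z-X_i|,\qquad L=1+\log n,\qquad w=K\sqrt{\frac{\log n}n},
\]
where $K\ge8$ is a large constant. Given $X_1=z$, the variable $T_1$ has the law of $S_{n-1}(z)$.

Let $\sigma_z^2$ and $\kappa_z$ be the variance and third cumulant of $\log|z-X|$. The characteristic function $\pi^{-1}\int_{\D-z}|x|^{it}\,dA(x)$ of this variable is continuous in $z$, uniformly in $t$. For each $z$ it comes from an absolutely continuous law. By compactness, $\sigma_z$ is bounded below and $\vartheta$ is bounded away from $1$ for $|z|\le1$. Theorem \ref{BE} therefore gives, uniformly in $|z|\le1$ and $y\in\mathbb R$,
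\begin{equation}\label{edge}
\PP(S_m(z)\ge y)=1-\Phi(x)+\frac{\kappa_z(x^2-1)\varphi(x)}{6\sigma_z^3\sqrt m}+O\Big(\frac1m\Big),\qquad x=\frac{y-mU(z)}{\sigma_z\sqrt m}.
\end{equation}
In particular, for $m\ge n/3$ and any interval $J$,
\begin{equation}\label{anti}
\PP(S_m(z)\in J)\le C\big(|J|/\sqrt n+1/n\big).
\end{equation}

\begin{proof}[\textbf{Proof of part (c)}]
\textbf{(The large component)} If $|z|\le1-w/2$, then $U(z)\le-w/4$. Apply \eqref{mgf} with $\lambda=cw$ and $c$ small. For $m\in\{n-1,n\}$ and $K$ large enough this gives
\begin{equation}\label{bulk}
\E e^{\lambda S_m(z)}\le e^{-c'mw^2}\le n^{-3}.
\end{equation}
Since $|P_n|^\lambda$ is subharmonic, its maximum on $|z|\le1-w$ is at most $4/w$ times its average on $|z|=1-w/2$. By Markov's inequality, the event
\[
\mathcal G=\{\overline B(0,1-w)\subset\Lambda_n\}
\]
has probability at least $1-n^{-2}$. (This is also \cite[Proposition 3.1]{GRS}, which builds on \cite{KLR}.)

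On $\mathcal G$, let $\chi_j=0$ if $X_j$ lies in the component of the origin, and $\chi_j=1/N_j$ otherwise. Then $\Cn=1+\sum_j\chi_j$. By symmetry it suffices to prove
\begin{equation}\label{goal}
\PP\big(\mathcal G,\ \chi_1\ne\one_{\{T_1\ge L\}}\big)\le Cn^{-3/2}\log n .
\end{equation}
If $|X_1|\le1-w$, then $\chi_1=0$ on $\mathcal G$, while $T_1\ge L$ has conditional probability at most $n^{-3}$ by \eqref{bulk}. So we condition on $X_1=z$ with $1-w<|z|<1$.

\textbf{(The threshold)} With $a,\omega$ as in Lemma \ref{local}, let
\[
\mathcal R=\{|a-n\bar z|\le n/100,\ \omega(2w)\le n/100\}.
\]
Integration in polar coordinates gives $\E\omega(\rho)\le Cn\rho\log(1/\rho)$ for $\rho\le\frac12$. In particular $\E\omega(2w)=o(n)$, and Lemma \ref{tail} gives $\PP(\mathcal R^c)\le C/n$.

Suppose $\mathcal G\cap\mathcal R$ holds, so that $0.98n\le|a|\le1.01n$. Put
\[
\Delta=T_1-1-\log|a|,\qquad\eta=\omega(3/n)/|a|\le1/98,
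\]
where we used that $\omega$ is nondecreasing. If $\Delta\ge\eta$, then Lemma \ref{local} with $\rho=1/|a|$ gives $\chi_1=1$. If $\Delta<-4\eta$, we apply \eqref{upper} with $h=-t/a$ and obtain
\[
\log|P_n(z-t/a)|\le\Delta+1+\log t-t+
\begin{cases}4\eta,&0<t\le2,\\ t/49,&2\le t\le2w|a|.\end{cases}
\]
Both bounds are negative. Hence the segment from $z$ to $z-2w\bar a/|a|$ lies in $\Lambda_n$. Since $\big|\bar a/|a|-z/|z|\big|\le0.03$, it ends in $B(0,1-w)$, and so $\chi_1=0$.

We also have $|\Delta-(T_1-L)|=|\log(|a|/n)|\le2|a/n-\bar z|+2w$. It follows that on $\mathcal G\cap\mathcal R$ we have $\chi_1=\one_{\{T_1\ge L\}}$, unless
\[
|T_1-L|\le\delta_1+\delta_2,\qquad\text{where }\delta_l=\frac2n\big|a_l-|I_l|\bar z\big|+\frac5n\,\omega_l(3/n)+2w .
\]

\textbf{(The exceptional window)} The variable $\delta_l$ depends only on the roots indexed by $I_l$, and $\E\delta_l\le Cw$ by Lemma \ref{tail}. Condition on these roots and apply \eqref{anti} to the remaining ones. This gives
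\[
\PP(|T_1-L|\le\delta_1+\delta_2)\le\sum_{l=1}^2\PP(|T_1-L|\le2\delta_l)\le Cw/\sqrt n .
\]
The annulus $1-w<|z|<1$ has $\mu$-measure at most $2w$. Its contribution to \eqref{goal} is therefore at most $Cw(w/\sqrt n+1/n)\le Cn^{-3/2}\log n$.
\end{proof}

\begin{proof}[\textbf{Proof of part (a)}]
By part (c), $\E\Cn=1+n\PP(T_1\ge L)+O(n^{-1/2}\log n)$. We first expand $\sigma_z^2$ in $s=1-|z|^2$.

Put $u=|X|^2$, $v=1-s$ and $q=\min(u,v)/\max(u,v)$. In terms of the uniform angle $\theta$ between $z$ and $X$,
\[
\log|z-X|=\tfrac12\log\max(u,v)-\sum_{k\ge1}\frac{q^{k/2}}k\cos k\theta .
\]
Given $u$, the series has mean $0$ and variance $\frac12\operatorname{Li}_2(q)$, where $\operatorname{Li}_2(q)=\sum_kq^k/k^2$. The first term has variance $O(s^2)$. Moreover $\int_0^1\operatorname{Li}_2=\zeta(2)-1$, and $\operatorname{Li}_2(q)=\zeta(2)+O(s\log\frac1s)$ for $1-s\le q\le1$. Splitting according to $u<v$ or $u>v$, we find
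\[
\sigma_z^2=\sigma^2+\frac s2+O\Big(s^2\log\frac1s\Big),\qquad\sigma^2:=\frac{\zeta(2)-1}2 .
\]
The powers of $\log|x|$ have locally integrable gradients, so the moments of $\log|z-X|$ are Lipschitz in $z$. Thus $\kappa_z=\kappa_1+O(s)$.

For $z=X_1$, the variable $s$ is uniform on $[0,1]$. By \eqref{bulk} we may restrict to $|z|>1-w$, and then $s\le2w$. On this range the error term of \eqref{edge} contributes $O(w)$ to $n\PP(T_1\ge L)$. Set
\[
m=n-1,\qquad\epsilon=\frac1{\sigma\sqrt m},\qquad t=\epsilon\Big(L+\frac{ms}2\Big),\qquad\text{so that}\quad s=2\sigma^2\epsilon(t-\epsilon L).
\]
The variable $t$ runs from $\epsilon L$ to a point between $4\sqrt{\log n}$ and $C\sqrt{\log n}$. In \eqref{edge} with $y=L$,
\[
x=\frac{\sigma t}{\sigma_z}=t-\frac{\epsilon t^2}2+O\big(\epsilon^2(1+t)^3\log n\big),\qquad x\ge\frac t2 .
\]
By Taylor's formula, the main terms of \eqref{edge} equal
\[
1-\Phi(t)+\epsilon\varphi(t)\Big(\frac{t^2}2+\frac{\kappa_1}{6\sigma^2}(t^2-1)\Big)+O\big(\epsilon^2e^{-t^2/10}\log n\big).
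\]
We integrate this against $n\,ds=2\sigma^2\epsilon n\,dt$. Extending the upper limit to infinity changes the result by a negligible amount. For $b=\epsilon L$,
\begin{gather*}
\int_b^\infty(1-\Phi)\,dt=\varphi(0)-\frac b2+\frac{\varphi(0)b^2}2+O(b^4),\\
\int_b^\infty\frac{t^2}2\varphi\,dt=\frac14+O(b^3),\qquad\int_b^\infty(t^2-1)\varphi\,dt=O(b).
\end{gather*}
Consequently
\[
n\PP(T_1\ge L)=2\sigma\varphi(0)\sqrt n-L+\frac12+\frac{\varphi(0)L^2}{\sigma\sqrt n}+O\Big(\frac{\log n}{\sqrt n}\Big).
\]
Since $2\sigma\varphi(0)=\gamma$, $\varphi(0)/\sigma=1/(\pi\gamma)$ and $L=1+\log n$, part (a) follows.
\end{proof}

\begin{proof}[\textbf{Proof of part (b)}]
We apply Theorem \ref{layer}, whose proof does not use this section. Here $Z_n=0$, $\beta=1$, $\nu_+=0$, and $\nu_-$ is twice the uniform law on $\mathbb S^1$. In $L^2(\mu)$ we have
\begin{equation}\label{fourier}
\log|e^{i\theta}-x|=-\sum_{k\ge1}k^{-1}\Re(x^ke^{-ik\theta}).
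\end{equation}
The functions $\Re x^k$ and $\operatorname{Im}x^k$ are centered and orthogonal, with squared norm $1/(2k+2)$. So $G(e^{i\theta})$ is the series in the statement. Its integral over $\theta$ vanishes, and hence $\int G^+d\nu_-=\frac1{2\pi}\int_0^{2\pi}|G(e^{i\theta})|\,d\theta$.

For standard Gaussians $g,g'$ with correlation $\varrho$, one has $\E|gg'|=\frac2\pi(\sqrt{1-\varrho^2}+\varrho\arcsin\varrho)$. This gives the variance formula. The integrand in that formula is at least $\varrho^2/2$.
\end{proof}

\section{Proof of Theorem \ref{circle}}\label{s4}
\begin{proof}[\textbf{Proof of part (a)}]
By rotation we may take $X_1=1$. Then $T_1$ is a sum of $n-1$ independent centered variables, each of variance $\pi^2/12$ by \eqref{fourier}. Put $H=T_1-\log n$. The Berry--Esseen bound gives
\[
\PP(H>0)=\frac12-\sqrt{\frac6{\pi^3}}\,\frac{\log n}{\sqrt n}+O(n^{-1/2}).
\]
As $\E\Cn=n\E[1/N_1]$, it remains to show that
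\begin{equation}\label{cgoal}
\E\big|1/N_1-\one_{\{H>0\}}\big|=O(n^{-1/2}).
\end{equation}
Fix a large integer $q_0$. By Berry--Esseen again, the events $\{|H|\le q_0\}$ and $\{H<-n^{2/3}\}$ have probability $O(n^{-1/2})$. Moreover, if an event $\mathcal B$ depends only on the roots indexed by one of $I_1,I_2$, we may condition on those roots and get
\begin{equation}\label{dec}
\PP(H\in J,\ \mathcal B)\le Cn^{-1/2}\,\PP(\mathcal B)\qquad\text{for every unit interval }J.
\end{equation}
Below we use that $\mu(B(z,t))\le Ct$ for all $z$ and $t$.

\textbf{(Positive values)} Let $H\in[q,q+1]$ with an integer $q\ge q_0$, and put $\rho=e^{-q/2}/n$. Then $T_1+\log\rho\ge q/2$. By Lemma \ref{local}, $N_1=1$ unless $\rho|a_l|>\frac12$ or $\rho\,\omega_l(\rho)>\frac18$ for some $l$.

We have $(1-e^{i\theta})^{-1}=\frac12(1+i\cot\frac\theta2)$, and averages of independent standard Cauchy variables are standard Cauchy. So the first event has probability at most $Cn\rho$. The same bound holds for the second. Indeed, some $X_i$ with $i\ge2$ lies in $B(1,\rho)$ with probability at most $Cn\rho$, and the roots outside this disk contribute at most $Cn\rho$ to the mean of $\rho\,\omega_l(\rho)$. By \eqref{dec},
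\[
\PP(N_1\ne1,\ H\in[q,q+1])\le Cn^{-1/2}e^{-q/2}.
\]

\textbf{(Negative values)} Let $H\in[-q-1,-q]$ with an integer $q_0\le q\le n^{2/3}$. Put
\[
R=q^{3/2},\qquad\Gamma=\{e^{i\theta}:|\theta|\le R/n\},\qquad f_l(z)=\prod_{i\in I_l}\frac{z-X_i}{1-X_i}.
\]
On $\Gamma$ we have $\log|P_n|\le\log R-q+\log|f_1|+\log|f_2|$. So $\Gamma\subset\Lambda_n$ unless $\max_\Gamma|f_l|>e^{q/3}$ for some $l$.

Let $z$ be within $1/n$ of $\Gamma$, and put $Y=\log|z-X|-\log|1-X|$. Then $\E Y=\log^+|z|\le1/n$. If $|Y|>t$, then $\min(|z-X|,|1-X|)<|z-1|/(e^t-1)$. Hence
\[
\PP(|Y|>t)\le\frac{CR}{n(e^t-1)},\qquad\text{and so}\qquad\E\big[Y^2e^{|Y|/2}\big]\le\frac{CR}n .
\]
With $\lambda=R^{-1/2}$, \eqref{mgf} gives $\E|f_l(z)|^\lambda\le C$. The $1/n$-neighborhood of $\Gamma$ has area at most $CR/n^2$. The sub-mean value inequality on disks of radius $1/n$ thus gives $\E\max_\Gamma|f_l|^\lambda\le CR$. Therefore
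\[
\PP\Big(\max_\Gamma|f_l|>e^{q/3}\Big)\le CR\,e^{-q^{1/4}/3}\le C/R .
\]
The number of $i\in I_1$ with $X_i\in\Gamma$ is binomial with mean at least $R/10$. By Chebyshev's inequality, it is below $R/20$ with probability at most $C/R$. Outside these three exceptional events we have $N_1\ge R/20$. By \eqref{dec},
\[
\E\big[1/N_1;\ H\in[-q-1,-q]\big]\le Cn^{-1/2}q^{-3/2}.
\]
Summing the bounds in the two cases over $q$ proves \eqref{cgoal}.
\end{proof}

\begin{proof}[\textbf{Proof of part (b)}]
Here $U=0$ on $\mathbb S^1$, and by \eqref{fourier} the field $\sqrt2\,G(e^{i\theta})$ is the series in the statement. Convergence follows from Theorem \ref{general}(b), proved below. The field has correlation $\varrho(\theta)=\zeta(2)^{-1}\sum_kk^{-2}\cos k\theta$, so the limit has variance $(2\pi)^{-2}\int_0^{2\pi}\arcsin\varrho\,d\theta$. The Taylor coefficients of $\arcsin$ and the Fourier coefficients of $\varrho$ are nonnegative, and $\int\varrho^3\,d\theta>0$. So this variance is positive.
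\end{proof}

\section{Proof of Theorem \ref{general}}
\begin{proof}[\textbf{Proof of part (a)}]
Condition on $X_1=z$. If $U(z)>0$, then $\log|z-X|$ is integrable. Almost surely $T_1/n\to U(z)$ and $\max_{2\le i\le n}|\log|z-X_i||=o(n)$. Thus $\ell_1=o(n)$, and Lemma \ref{size} gives $N_1=1$ for all large $n$.

If $-\infty\le U(z)<0$, choose $M$ with $\E\max(\log|z-X|,-M)<0$. Then \eqref{trunc} and the strong law give $N_1\to\infty$. Writing $\chi^{(n)}=1/N_1$, we have shown that almost surely
\begin{equation}\label{pointwise}
\one_{\{U(X_1)>0\}}\le\liminf\chi^{(n)}\le\limsup\chi^{(n)}\le\one_{\{U(X_1)\ge0\}}.
\end{equation}
Let $\mathcal E_n$ be the $\sigma$-field of events invariant under permutations of $X_1,\dots,X_n$. For $n\ge n_0$,
\[
\frac{\Cn}n=\E[\chi^{(n)}\mid\mathcal E_n]\le\E\Big[\sup_{m\ge n_0}\chi^{(m)}\,\Big|\,\mathcal E_n\Big].
\]
By reverse martingale convergence and the Hewitt--Savage law, the right side tends almost surely to $\E\sup_{m\ge n_0}\chi^{(m)}$. Letting $n_0\to\infty$ and using \eqref{pointwise} gives the upper bound. The lower bound follows in the same way with infima.
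\end{proof}

\begin{proof}[\textbf{Proof of part (b)}]
For each integer $p\ge1$, exchangeability gives
\[
\E(\Cn/n)^p=\E\prod_{j\le p}N_j^{-1}+O(1/n).
\]
Condition on $X_j=z_j$ for $j\le p$. The following statements hold for $\mu^{\otimes p}$-almost every choice of these points.

If $U(z_j)\ne0$, then $1/N_j\to\one_{\{U(z_j)>0\}}$ almost surely, by \eqref{pointwise}. If $U(z_j)=0$, then $z_j$ is not an atom, so it differs from the other $z_i$. The variable $\log|z_j-X|$ is centered and square integrable, so $\ell_j=o(\sqrt n)$ almost surely. This variable is not constant, because $z_j$ lies in the support of $\mu$. Hence $G(z_j)\ne0$ almost surely.

By the multivariate central limit theorem, $T_j/\sqrt n\Rightarrow G(z_j)$ jointly over the $j$ with $U(z_j)=0$. By \eqref{key}, $(1/N_j)_{j\le p}\Rightarrow(\Psi(z_j))_{j\le p}$, where
\[
\Psi=\one_{\{U>0\}}+\one_{\{U=0,\ G>0\}}.
\]
Bounded convergence and Fubini's theorem give $\E(\Cn/n)^p\to\E(\int\Psi\,d\mu)^p$. All these variables lie in $[0,1]$, so they converge in distribution. The case $p=1$ gives the limit of the mean.
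\end{proof}

\begin{proof}[\textbf{Proof of part (c)}]
We use a Cantor set built from quadratic preimages, in the spirit of Goncharov \cite{Gon}. Let $\mathcal K=\{2^{2^j}:j\ge0\}$. Put $m_k=k^22^{k/2}$ for $k\in\mathcal K$, and $m_k=2$ otherwise. For a sequence of signs $(\epsilon_k)_{k\ge1}$, the equations
\[
y_{k-1}=\epsilon_k\sqrt{\tfrac12+e^{-m_k}y_k},\qquad k\ge1,
\]
have a unique solution in $[-1,1]$, since these maps are uniform contractions of that interval. The solution depends continuously on the signs, and $\frac12\le|y_k|\le1$.

Fix $(\epsilon_k)$, and let $(y_k')$ come from independent fair signs $(\epsilon_k')$. Let $J$ be the first index at which the signs differ, so that $\PP(J>k)=2^{-k}$. We have
\begin{equation}\label{sq}
y_{k-1}^2-(y_{k-1}')^2=e^{-m_k}(y_k-y_k').
\end{equation}
The numbers $|y_{k-1}+y'_{k-1}|$ for $k<J$, and the number $|y_{J-1}-y'_{J-1}|$, all lie in $[1,2]$. Hence
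\begin{equation}\label{dist}
\Big|\log|y_0-y_0'|+\sum_{k<J}m_k\Big|\le J .
\end{equation}
Let $u_k=\E\log|y_k-y_k'|$. The same estimate for the shifted sequences gives $|u_k|\le2+\sum_{j>k}2^{k-j}m_j=o(2^k)$. Since $y'_{k-1}$ is symmetric, \eqref{sq} gives $u_{k-1}=(u_k-m_k)/2$. Therefore $u_0=-v$, where $v=\sum_k2^{-k}m_k<\infty$ does not depend on $(\epsilon_k)$.

Let $\mu$ be the law of $e^vy_0'$. Then $U=0$ on the support of $\mu$. By \eqref{dist}, uniformly for $z$ in the support,
\[
Y:=\log|z-X|=-\sum_{i<J}m_i+O(J).
\]
In particular $|Y|\le CJ^22^{J/2}$, so $\E|Y|^p$ is bounded for each $0<p<2$.

Now take a large $k\in\mathcal K$ and $n=\lfloor2^k/k\rfloor$, and condition on $X_1=z$. With probability at least $1-1/k$, each of $X_2,\dots,X_n$ has $J\le k$. On this event $T_1$ agrees with a sum of $n-1$ independent copies of $\tilde Y=Y\one_{\{J\le k\}}$. Since $\E Y=0$,
\[
\E\tilde Y=-\E[Y;J>k]\ge2^{-k}(m_k-Ck)\ge\tfrac12k^22^{-k/2}.
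\]
The elements of $\mathcal K$ below $k$ are at most $\sqrt k$, so
\[
|\tilde Y|\le Ck2^{\sqrt k/2},\qquad\|\tilde Y\|_2\le C+\sum_{i<k}m_i2^{-i/2}\le Ck .
\]
The sum thus has mean at least $ck2^{k/2}$ and standard deviation at most $C\sqrt k\,2^{k/2}$. By Chebyshev's inequality, with probability $1-O(1/k)$ we have both $T_1\ge2^{k/2}$ and $\ell_1\le Ck2^{\sqrt k/2}$. Then $N_1=1$ by Lemma \ref{size}. So $\E\Cn/n\to1$ along these $n$.
\end{proof}

\section{Proof of Theorem \ref{layer}}
\begin{proof}
Let $\mathcal S$ be the support of $\mu$. The bound on $\mu(B(z,r))$ makes each moment of $\log|z-X|$ bounded on $\mathcal S$. By uniform integrability, $z\mapsto\log|z-\cdot|$ is continuous from $\mathcal S$ to $L^2(\mu)$. As before, $\Var G(z)>0$ on $\mathcal S$.

Denote the pair in the statement by $(A_n,B_n)$ and the claimed limit by $(A,B)$. Since $\beta<2$, Jensen's inequality shows that $|B|$ has finite exponential moments. So the law of $(A,B)$ is determined by its moments, and it suffices to prove
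\[
\E[A_n^qB_n^p]\to\E[A^qB^p]\qquad\text{for all integers }p,q\ge0 .
\]
The case $p=0$ is classical, so let $p\ge1$. We have
\[
B_n=n^{\beta/2-1}\sum_{j\le n}\xi_j,\qquad\xi_j=1/N_j-\one_{\{U(X_j)>0\}}\in[-1,1].
\]

\textbf{(Rescaling)} Let $\tau_n$ be the image of $n^{\beta/2}\mu$ under $z\mapsto(z,u)=(z,\sqrt n\,U(z))$. For continuous $f$ and $b>0$, the hypothesis gives
\[
\int f(z)\one_{\{0<\pm u\le b\}}\,d\tau_n\to b^\beta\int f\,d\nu_\pm .
\]
Thus on each set $\mathcal S\times\{1/R\le|u|\le R\}$, the measures $\tau_n$ converge weakly to the measure $\tau$ that equals $\nu_\pm(dz)\,\beta|u|^{\beta-1}du$ on $\{\pm u>0\}$. Also $\tau_n(|u|\le b)\le Cb^\beta$ for all $b>0$, and $\tau_n$ is carried by $\{|u|\le C\sqrt n\}$. Put
\[
\psi_n(u)=\frac1{(1+|u|)^3}+\frac{\log n}{\sqrt n\,(1+|u|)} .
\]
Summing over dyadic ranges of $|u|$ and using $\beta<2$, we get for $R\ge1$
\begin{equation}\label{psi}
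\int\psi_n\,d\tau_n\le C,\qquad\int_{|u|\notin[1/R,R]}\psi_n\,d\tau_n\le C(R^{-1}+R^{-\beta})+o(1).
\end{equation}

\textbf{(Domination)} Choose $D$ with $\alpha D>p+q+3$. Let $\mathcal D_n$ be the event that $X_1,\dots,X_n$ are at mutual distances at least $n^{-D}$. Then $\PP(\mathcal D_n^c)\le Cn^{2-\alpha D}$, while $|A_n^qB_n^p|\le n^{p+q}$. So we may insert $\one_{\mathcal D_n}$ into the expectation at a cost $o(1)$.

For $r\le p$, let $\E_\bz$ denote expectation given $(X_1,\dots,X_r)=\bz=(z_1,\dots,z_r)$, and put $u_j=\sqrt n\,U(z_j)$. On $\mathcal D_n$, for $j\le r$, we have $\ell_j\le C\log n$ and
\begin{equation}\label{Tj}
\frac{T_j}{\sqrt n}=u_j+\frac1{\sqrt n}\sum_{i=r+1}^n\big(\log|z_j-X_i|-U(z_j)\big)+O\Big(\frac{\log n}{\sqrt n}\Big).
\end{equation}
Every conditional moment of the middle term, and of $A_n$, is bounded uniformly in $\bz$ and $n$. If $|T_j/\sqrt n-u_j|<|u_j|/2$, then $T_j$ has the sign of $u_j$, and \eqref{key} gives $|\xi_j|\le C\log n/(\sqrt n\,|u_j|)$. Markov's inequality bounds the probability of the opposite event, within $\mathcal D_n$, by any negative power of $1+|u_j|$. Hence $\E_\bz[|\xi_j|^k\one_{\mathcal D_n}]\le C_k\psi_n(u_j)^k$ for each $k\ge1$. By H\"older's inequality,
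\begin{equation}\label{dom}
\E_\bz\big[|A_n^q\,\xi_1\cdots\xi_r|\one_{\mathcal D_n}\big]\le C\prod_{j\le r}\psi_n(u_j).
\end{equation}
Now expand $B_n^p$. By \eqref{psi} and \eqref{dom}, the terms with exactly $r<p$ distinct indices contribute $O(n^{(r-p)(1-\beta/2)})=o(1)$. Therefore
\begin{equation}\label{main}
\E[A_n^qB_n^p]=\int F_n\,d\tau_n^{\otimes p}+o(1),\qquad F_n(\bz)=\E_\bz\big[A_n^q\,\xi_1\cdots\xi_p\one_{\mathcal D_n}\big].
\end{equation}

\textbf{(The limit)} Define
\[
F(\bz,\bu)=\E\Big[A^q\prod_{j\le p}\big(\one_{\{u_j+G(z_j)>0\}}-\one_{\{u_j>0\}}\big)\Big].
\]
This function is continuous where all $u_j\ne0$, and $|F|\le C\prod_j(1+|u_j|)^{-3}$. Let $\Sigma_n$ be the set of $\bz\in\mathcal S^p$ with mutual distances at least $n^{-D}$. Its complement has $\tau_n^{\otimes p}$-measure $O(n^{p-\alpha D})=o(1)$. Given any $\bz\in\Sigma_n$, the event $\mathcal D_n$ has conditional probability $1-o(1)$, uniformly in $\bz$.

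Suppose that along a subsequence $\bz^{(n)}\in\Sigma_n$, $\bz^{(n)}\to\bz$, and $\sqrt n\,U(z_j^{(n)})\to u_j\ne0$ for each $j$. By $L^2$-continuity, replacing $z_j^{(n)}$ by $z_j$ changes the middle term of \eqref{Tj} by $o(1)$ in $L^2$. The central limit theorem then gives, conditionally on $\bz^{(n)}$,
\[
\big(A_n,\ T_1/\sqrt n,\dots,T_p/\sqrt n\big)\Rightarrow\big(A,\ u_1+G(z_1),\dots,u_p+G(z_p)\big).
\]
The last $p$ coordinates of the limit are almost surely nonzero. By \eqref{key} and uniform integrability, $F_n(\bz^{(n)})\to F(\bz,\bu)$.

By compactness, $F_n-F\to0$ uniformly on the part of $\Sigma_n$ where $1/R\le|u_j|\le R$ for all $j$. On the region $1/R\le|u_j|\le R$ we may therefore pass to the weak limit in \eqref{main}. Letting $R\to\infty$, and using \eqref{psi} and \eqref{dom}, we obtain
\[
\E[A_n^qB_n^p]\to\int F\,d\tau^{\otimes p}=\E\Big[A^q\Big(\int\big(\one_{\{u+G(z)>0\}}-\one_{\{u>0\}}\big)\,d\tau(z,u)\Big)^p\Big].
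\]
Integration in $u$ shows that the inner integral equals $\int(G^+)^\beta d\nu_--\int(G^-)^\beta d\nu_+=B$.
\end{proof}

\end{document}
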